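\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\title{Sharp convergence rates for a continuum of coupled Wasserstein gradient flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\dd}{\,{\mathrm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nrg}{{\mathcal E}}
\newcommand{\entr}{{\mathcal H}}
\newcommand{\fish}{{\mathcal J}}
\newcommand{\gap}{{\mathcal D}}
\newcommand{\tri}{{\mathcal T}}
\newcommand{\splx}{{\mathcal S}}
\newcommand{\lump}{{\mathrm Q}}
\newcommand{\adm}{{\Gamma(\mu,\nu)}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}
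\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\setlist[enumerate]{label=(\roman*)}

\begin{document}

\begin{abstract}
We consider the drift-diffusion system of Canc\`es, Matthes, Medina and Schmitzer, which drives a coupling of two fixed measures towards the entropic optimal transport plan. Its convergence was known without a rate.
We prove that the system is well posed for every initial coupling and for discontinuous porosities, and that it converges exponentially.
For the quadratic cost we determine how the rate depends on the regularization $\kappa$. It is of exact order $\kappa$ on convex domains, while on every non-convex domain it is exponentially small in $1/\kappa$ for a suitable target.
If the first marginal is $\alpha$-strongly log-concave, the rate is at least $2\alpha\kappa$, for every second marginal and in every dimension, and this constant is optimal.
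The main step is a sharp logarithmic Sobolev inequality on the set of couplings. It also answers a question of Conforti, Lacker and Pal on projected Langevin dynamics with small regularization.
\end{abstract}

\keywords{multiphase porous media flow, entropic optimal transport, Angenent--Haker--Tannenbaum scheme, projected logarithmic Sobolev inequality, stochastic localization}
\subjclass[2020]{35K51, 35B40, 49Q22, 39B62}

\maketitle

\section{Introduction}

\subsection{Problem setup}
Let $\mu$ and $\nu$ be probability measures on compact sets $X\subset\R^d$ and $Y\subset\R^{d'}$, the first with a density that we also call $\mu$. Fix a cost $V$ on $X\times Y$ and a parameter $\kappa>0$. We study curves $\rho_t=u(t,\cdot)\,\mu\otimes\nu$ in the set $\adm$ of couplings that solve
\begin{align}
\label{eq:PDE1}
\mu\,\partial_t u&=\nabla_X\cdot\big(\mu\,[\kappa\nabla_Xu+u\,\nabla_X(V-p)]\big),\\
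\label{eq:PDE2}
\int_Yu(t,x,y)\dd\nu(y)&=1,
\end{align}
with no flux through $\partial X$. The pressure $p=p(t,x)$ is the multiplier of the constraint \eqref{eq:PDE2}. In the variables $r=\mu u$ and $\Pi=p+\kappa\log\mu$, this is the system introduced by Canc\`es, Matthes, Medina and Schmitzer \cite{CMMS}. It is a fiberwise Wasserstein gradient flow of
\[
\nrg(\rho)=\int_{X\times Y}V\dd\rho+\kappa\entr(\rho),
\]
where $\entr(\rho)$ is the entropy of $\rho$ relative to the product of its marginals. We write $\rho_*$ for the minimizer of $\nrg$ on $\adm$ and $\nrg_*=\nrg(\rho_*)$.

For data of finite energy and $\sqrt\mu\in H^1(X)$, it is proved in \cite{CMMS} that weak solutions exist, are stable along subsequences, and converge to $\rho_*$ as $t\to\infty$. Uniqueness and the speed of convergence are not established there, although the simulations suggest exponential decay. Our main object is the largest constant $\lambda_*\in[0,\infty]$ such that all solutions of finite energy satisfy
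\begin{equation}
\label{eq:rate}
\nrg(\rho_t)-\nrg_*\le e^{-\lambda_*t}\big(\nrg(\rho_0)-\nrg_*\big)\qquad\text{for all }t>0.
\end{equation}

\subsection{First motivation: multiphase flows}
When $\nu$ has finitely many atoms, \eqref{eq:PDE1}--\eqref{eq:PDE2} describes incompressible phases that fill a medium of porosity $\mu$, as in \cite{CGM}. A useful theory should have constants that do not depend on the number of phases. It should also allow layered media, where $\mu$ jumps, and segregated initial states, whose entropy is infinite in the continuum limit. Both situations are simulated in \cite[Section 8]{CMMS}, but they lie outside the hypotheses of that paper.

\subsection{Second motivation: flows towards optimal transport}
For $\kappa=0$ and plans induced by maps, the system is formally the scheme of Angenent, Haker and Tannenbaum \cite{AHT}. That scheme has suboptimal stationary points, and Nguyen and Nguyen \cite{NN} proved its exponential convergence for data near the gradient of a strictly convex function. Diffusion removes the spurious equilibria, but it approximates optimal transport only when $\kappa$ is small. The relevant question is therefore whether $\lambda_*$ is polynomial in $\kappa$ or exponentially small.

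The closest quantitative results concern the projected Langevin dynamics of Conforti, Lacker and Pal \cite{CLP}. There both variables diffuse, and the pressure gradient is replaced by a conditional expectation. For the quadratic cost and strongly log-concave marginals, these authors prove a \emph{projected logarithmic Sobolev inequality}, and hence exponential convergence, when the regularization exceeds a threshold. Their threshold vanishes only for Gaussian marginals, and they ask for the rate below it \cite[Open Problem 2]{CLP}. Feng, Sauldubois and Zhang \cite{FSZ} recently obtained exponential convergence of these dynamics on flat tori for every regularization. Their theorem does not quantify the rate.

\subsection{Outline}\hfill

\textit{Well-posedness.}
After the preliminaries of Section \ref{sec:prelim}, we derive in Section \ref{sec:finite} estimates that are uniform in the number of phases. In Section \ref{sec:existence} they give a unique weak solution for \emph{every} initial coupling, with no regularity of $\mu$. The solution depends continuously on the data and has finite energy at positive times (Theorem \ref{thm:wellposed}).

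\textit{A sharp functional inequality.}
Section \ref{sec:lsi} is the core of the paper. Let $V=\frac12|x-y|^2$, let $\mu$ be $\alpha$-strongly log-concave, and let $\nu$ have a finite second moment. Theorem \ref{thm:lsi} states that, for every $\kappa>0$ and every coupling $\rho$ of finite Fisher information,
\[
\nrg(\rho)-\nrg_*\le\frac1{2\alpha\kappa}\,\inf_{w:\R^d\to\R^d}\int\big|\nabla_X(\kappa\log u+V)-w(x)\big|^2\dd\rho .
\]
The constant is that of Bakry and \'Emery for $\mu$ alone, although an arbitrary vector field $w$ is subtracted on the right. This removes the threshold in \cite{CLP} (Remark \ref{rem:CLP}).

\textit{Rates of convergence.}
In Section \ref{sec:rates} we show that $\lambda_*\ge c\kappa e^{-C/\kappa}$ for all costs and domains. For the quadratic cost on a convex domain contained in a ball of radius $R$, we obtain
\[
\lambda_*\ge2\alpha\kappa\quad\text{if $\mu$ is $\alpha$-strongly log-concave},\qquad
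\lambda_*\ge\frac{4\kappa}{eR^2}\,\frac{\inf\mu}{\sup\mu}\quad\text{for every $\mu$}
\]
(Theorem \ref{thm:rates}). As a consequence, with a suitable $\kappa$ the flow solves the unregularized transport problem up to an error $O(t^{-1}\log^2t)$ in time $t$, from any initial plan.

\textit{Optimality.}
Section \ref{sec:optimal} shows that the order $\kappa$ and the constant $2\alpha$ cannot be improved, for any $\nu$ other than a Dirac mass. It also shows that on every non-convex domain some $\nu$ has $\lambda_*\le Ce^{-c/\kappa}$ (Theorem \ref{thm:optimal}). These upper bounds concern \eqref{eq:rate}, which has no prefactor. They do not exclude faster decay at late times for particular marginals. We prove nothing about the flow with $\kappa=0$.

\subsection{General hypotheses}
\label{sec:hyp}
Except in Section \ref{sec:lsi}, we assume the following.
\begin{itemize}
\item $X$ is the closure of a bounded connected Lipschitz domain, and $Y$ is compact.
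\item The density $\mu$ is measurable and $0<\mu_-\le\mu\le\mu_+<\infty$. The measure $\nu$ is arbitrary.
\item $V$ and $\nabla_XV$ are continuous on $X\times Y$. We put $L=\max|\nabla_XV|$.
\end{itemize}
The \emph{quadratic cost} is $V=\frac12|x-y|^2$, with $d'=d$. Adding functions of $x$ alone or of $y$ alone to $V$ changes neither $\rho_t$ nor $\nrg-\nrg_*$, so in proofs we replace this cost by $-x\cdot y$.

\section{Preliminaries}
\label{sec:prelim}

We use the relative entropy $\entr(\rho\mid\rho')$ and the triangular discrimination
\[
\tri(\rho,\rho')=\int(f-f')^2\dd(\rho+\rho'),\qquad f=\frac{\dd\rho}{\dd(\rho+\rho')},\quad f'=1-f .
\]
Both are jointly weak* lower semicontinuous, and neither increases when one Markov kernel is applied to both arguments (data processing). We also recall from \cite{Nutz} that $\rho_*$ is the only coupling whose density has the form $\exp((\varphi(x)+\psi(y)-V)/\kappa)$ with bounded $\varphi,\psi$. In particular $\nrg(\rho)-\nrg_*=\kappa\entr(\rho\mid\rho_*)$ on $\adm$.

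For each $n$, fix distinct points $y_1,\dots,y_N\in Y$ and a continuous partition of unity $(\zeta_i)$ on $Y$, with $\zeta_i$ supported within distance $1/n$ of $y_i$. Let $\lump_n$ be the Markov kernel that keeps $x$ and replaces $y$ by $y_i$ with probability $\zeta_i(y)$. It maps $\adm$ into $\Gamma(\mu,\nu_n)$, where $\nu_n=\sum_i(\int\zeta_i\dd\nu)\delta_{y_i}$.

\begin{lemma}
\label{lem:lump}
For $\rho\in\adm$ we have $\lump_n\rho\to\rho$ weak* and $\nrg(\lump_n\rho)\to\nrg(\rho)$. Moreover $\min_{\Gamma(\mu,\nu_n)}\nrg\to\nrg_*$.
\end{lemma}
\begin{proof}
Points move by at most $1/n$, which gives the weak* convergence. Data processing and lower semicontinuity give $\entr(\lump_n\rho)\to\entr(\rho)$. For the minima, $\lump_n\rho_*$ provides the upper bound. The lower bound follows by taking a cluster point of the minimizers.
\end{proof}

Let $\splx$ be the simplex of probability vectors in $\R^N$. For $s\in\splx$ and a family $g=(g_i)$ of numbers or vectors, write
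\[
\la g\ra_s=\sum_is_ig_i,\qquad\Var_s(g)=\sum_is_i|g_i-\la g\ra_s|^2,\qquad\KL(s\mid s')=\sum_is_i\log\frac{s_i}{s_i'} .
\]
If $\nu=\sum_im_i\delta_{y_i}$ with all $m_i>0$, a coupling is described by its \emph{saturations} $s_i(x)=m_iu(x,y_i)$. They take values in $\splx$ and satisfy $\int s_i\dd\mu=m_i$.

Given $y=(y_i)\in(\R^d)^N$ and $h\in\R^N$, set
\[
\pi_i^{y,h}(x)=\frac{e^{x\cdot y_i+h_i}}{\sum_je^{x\cdot y_j+h_j}} .
\]
Let $\sigma$ be a finite measure on $\R^d$ with finite moments of all orders. For $s:\R^d\to\splx$ with all $\int s_i\dd\sigma>0$, define
\begin{equation}
\label{eq:D}
\gap_\sigma(s)=\min_{h\in\R^N}\int\KL\big(s(x)\mid\pi^{y,h}(x)\big)\dd\sigma(x).
\end{equation}
This quantity is nonnegative, and it is monotone and $1$-homogeneous in $\sigma$.

\begin{lemma}
\label{lem:dual}
Let $\sigma$ be a probability measure as above, let $m\in\splx$ have positive entries, and put
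\[
\Psi(y)=\min_{h\in\R^N}\Big\{\int\log\sum_ie^{x\cdot y_i+h_i}\dd\sigma-h\cdot m\Big\}.
\]
\begin{enumerate}
\item The minimizer $h$ is unique up to a common constant, and $\pi=\pi^{y,h}$ satisfies $\int\pi_i\dd\sigma=m_i$. Both $\pi$ and $\Psi$ are smooth in $y$, and
\[
D\Psi(y)[g]=\int\la x\cdot g\ra_\pi\dd\sigma,\qquad
D^2\Psi(y)[g,g]=\min_{k\in\R^N}\int\Var_\pi(x\cdot g+k)\dd\sigma .
\]
\item If $\int s_i\dd\sigma=m_i$ for all $i$, the same $h$ is optimal in \eqref{eq:D}, and
\begin{equation}
\label{eq:DPsi}
\gap_\sigma(s)=\Psi(y)+\int\sum_is_i(\log s_i-x\cdot y_i)\dd\sigma .
\end{equation}
For $\kappa=1$, $V=-x\cdot y$ and $\sigma=\mu$, this equals $\nrg(\rho)-\nrg_*$, where $\rho$ has saturations $s$.
\item $\gap_\sigma(s)$ is continuous under a.e.\ convergence of $s$, and under restriction of $\sigma$ to sets that increase to a set of full measure.
\end{enumerate}
\end{lemma}
\begin{proof}
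The function in braces is convex in $h$ and at least $\max_ih_i-h\cdot m-C$, so it is coercive modulo constants. Its second derivative in the direction $(g,k)$ of the variables $(y,h)$ is $\int\Var_\pi(x\cdot g+k)\dd\sigma$. For $g=0$ this is positive unless $k$ is constant. The implicit function theorem gives (i).

Expanding $\KL$ gives \eqref{eq:DPsi}. Its right-hand side differs from $\nrg(\rho)$ by a constant, is nonnegative, and vanishes at $s=\pi$. This proves (ii).

In (iii), the convex functions of $h$ in \eqref{eq:D} converge pointwise to a limit that is coercive modulo constants. Hence their minima converge.
\end{proof}

\section{Finitely many phases}
\label{sec:finite}

Let $b_1,\dots,b_N$ be measurable vector fields on $(0,\infty)\times X$ with $|b_i|\le L$. An \emph{$N$-phase solution} with drifts $b_i$ consists of functions $s_i,p\in L^2_{loc}([0,\infty);H^1(X))$ such that $s$ takes values in $\splx$ and
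\begin{equation}
\label{eq:Nphase}
\frac{\dd}{\dd t}\int_Xs_i\eta\dd\mu=-\int_X\big(\kappa\nabla s_i+s_i(b_i-\nabla p)\big)\cdot\nabla\eta\dd\mu\qquad\text{for all }\eta\in H^1(X).
\end{equation}
Then $\partial_ts_i\in L^2_{loc}([0,\infty);H^1(X)^*)$, with $L^2(\mu)$ as pivot space. So $s$ is continuous in $L^2(\mu)$, and the usual chain rule applies to $C^2$ functions of $s$. Summing over $i$ gives
\begin{equation}
\label{eq:pressure}
\int_X\big(\la b\ra_s-\nabla p\big)\cdot\nabla\eta\dd\mu=0\qquad\text{for all }\eta\in H^1(X).
\end{equation}
Thus $\nabla p$ is the $L^2(\mu)$-projection of $\la b\ra_s$ onto gradients, and $\|\nabla p\|_{L^2(\mu)}\le L$.

\begin{lemma}
\label{lem:exist}
Every measurable $s^0:X\to\splx$ is the initial value of an $N$-phase solution.
\end{lemma}
\begin{proof}
It suffices to work on $(0,1)$ and concatenate. Given $a\in L^2((0,1)\times X;\splx)$, define $p$ by \eqref{eq:pressure} with $a$ in place of $s$. Let $s_i$ solve the linear equation obtained from \eqref{eq:Nphase} by writing $a_i(b_i-\nabla p)$ for $s_i(b_i-\nabla p)$. By \eqref{eq:pressure}, $\sum_is_i$ solves the homogeneous equation with datum $1$, so $\sum_is_i=1$.

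The map $a\mapsto(s_i^+/\sum_js_j^+)_i$ sends the closed convex set $L^2((0,1)\times X;\splx)$ continuously into itself. It is compact by the Aubin--Lions lemma, so Schauder's theorem gives a fixed point. At the fixed point $a_i=0$ on $\{s_i\le0\}$, and testing with $s_i^-$ shows $s_i\ge0$. Hence $a=s$.
\end{proof}

The next estimate does not depend on $N$. It plays the role of the Girsanov--Pinsker argument for uniqueness in \cite{CLP,FSZ}.

\begin{lemma}
\label{lem:compare}
Let $(s,p)$ and $(s',p')$ be $N$-phase solutions whose drifts satisfy $|b_i-b_i'|\le\delta$. Then $\tri(t)=\sum_i\int_X\frac{(s_i-s_i')^2}{s_i+s_i'}\dd\mu$ satisfies
\[
\tri(t)\le e^{L^2t/(2\kappa)}\Big(\tri(0)+\frac t\kappa(2L\delta+\delta^2)\Big).
\]
\end{lemma}
\begin{proof}
Fix $i$ and $\eps>0$. Put $a=s_i+\eps$, $a'=s_i'+\eps$, $c=a+a'$ and $\omega=(a-a')/c$. Also put $w_i=b_i-\nabla p$ and $w_i'=b_i'-\nabla p'$. The partial derivatives of $c\omega^2$ in $a$ and $a'$ are $2\omega-\omega^2$ and $-2\omega-\omega^2$. Moreover
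\[
(1-\omega)\nabla a-(1+\omega)\nabla a'=c\nabla\omega,\qquad(1-\omega)a=(1+\omega)a'=\tfrac12c(1-\omega^2).
\]
The chain rule therefore gives
\[
\frac{\dd}{\dd t}\int_Xc\omega^2\dd\mu=-\int_Xc\big(2\kappa|\nabla\omega|^2+\nabla\omega\cdot F\big)\dd\mu\le\frac1{8\kappa}\int_Xc|F|^2\dd\mu,
\]
where $F=(1-\omega^2)(w_i-w_i')-\frac{2\eps}c[(1-\omega)w_i-(1+\omega)w_i']$. Since $c\ge2\eps$, we have
\[
\sqrt c\,|F|\le\sqrt c\,|w_i-w_i'|+3\sqrt\eps\,(|w_i|+|w_i'|).
\]
Integrate in time, let $\eps\to0$ and sum over $i$, using $\sum_i(s_i+s_i')=2$. This yields
\[
\tri(t)\le\tri(0)+\frac1{4\kappa}\int_0^t\big(\delta+\|\nabla(p-p')\|_{L^2(\mu)}\big)^2\dd\tau .
\]
By \eqref{eq:pressure} and Cauchy--Schwarz,
\[
\|\nabla(p-p')\|_{L^2(\mu)}\le\delta+L\Big\|\sum_i|s_i-s_i'|\Big\|_{L^2(\mu)}\le\delta+L\sqrt{2\tri}.
\]
As $\tri\le2$, the integrand is at most $2L^2\tri+8L\delta+4\delta^2$. Gronwall's lemma concludes the proof.
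\end{proof}

\begin{lemma}
\label{lem:energy}
Let $(s,p)$ be an $N$-phase solution with $b_i=\nabla V(\cdot,y_i)$, and let $\rho_t=u\,\mu\otimes\nu$ be the coupling with saturations $s(t)$. Then $\sqrt{s_i}\in L^2_{loc}([0,\infty);H^1(X))$. Put $v=\nabla_X(\kappa\log u+V-p)$. For any cost $W$ as in Section \ref{sec:hyp}, the following functions are locally absolutely continuous, and
\begin{gather}
\label{eq:dH}
\frac{\dd}{\dd t}\entr(\rho_t)=-\int\nabla_X\log u\cdot\nabla_X(\kappa\log u+V)\dd\rho_t,\\
\label{eq:dE}
\frac{\dd}{\dd t}\int W\dd\rho_t=-\int\nabla_XW\cdot v\dd\rho_t,\qquad
\frac{\dd}{\dd t}\nrg(\rho_t)=-\int|v|^2\dd\rho_t .
\end{gather}
\end{lemma}
\begin{proof}
By the chain rule,
\[
\frac{\dd}{\dd t}\int_X(s_i+\eps)\log(s_i+\eps)\dd\mu=-\int_X\frac{\nabla s_i}{s_i+\eps}\cdot\big(\kappa\nabla s_i+s_i(b_i-\nabla p)\big)\dd\mu .
\]
Young's inequality and monotone convergence show that $|\nabla s_i|^2/s_i$ is integrable on $(0,T)\times X$ for every $T$. We may then let $\eps\to0$ by dominated convergence. After summation the pressure drops out, because $\sum_i\nabla s_i=0$, and \eqref{eq:dH} follows.

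The first identity in \eqref{eq:dE} is \eqref{eq:Nphase} with $\eta=W(\cdot,y_i)$. The second follows from the previous two, since $\int\nabla p\cdot v\dd\rho_t=0$ by \eqref{eq:pressure}.
\end{proof}

\section{Existence and stability of weak solutions}
\label{sec:existence}

Let $(\rho_t)_{t\ge0}$ be a weak* continuous curve in $\adm$. For $\zeta\in C(Y)$ consider the vertical average $u_\zeta(t,x)=\int_Y\zeta(y)\,\rho_t(\mathrm dy\mid x)$. We call $\rho$ a \emph{weak solution} if all the $u_\zeta$, and some function $p$, belong to $L^2_{loc}([0,\infty);H^1(X))$, and
\begin{equation}
\label{eq:weak}
\int\eta\zeta\dd(\rho_t-\rho_0)=-\int_0^t\Big[\kappa\int_X\nabla u_\zeta\cdot\nabla\eta\dd\mu+\int\zeta\,\nabla_X(V-p)\cdot\nabla\eta\dd\rho_\tau\Big]\dd\tau
\end{equation}
for all $t>0$, $\eta\in H^1(X)$ and $\zeta\in C(Y)$. This definition does not require $\rho_t$ to have a density.

\begin{remark}
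The solutions constructed in \cite{CMMS} are weak solutions in this sense. There $\mu\in H^1$ and $\nabla_X\sqrt r$ is square integrable, so $u_\zeta\in L^2_{loc}([0,\infty);H^1)$. Equation \eqref{eq:weak} follows from the weak formulation in \cite{CMMS} by an integration by parts and the density of its test functions. All our results therefore apply to these solutions.
\end{remark}

\begin{theorem}
\label{thm:wellposed}
\hfill
\begin{enumerate}
\item Every $\rho_0\in\adm$ is the initial value of exactly one weak solution. Any two solutions satisfy $\tri(\rho_t,\rho_t')\le e^{L^2t/(2\kappa)}\tri(\rho_0,\rho_0')$.
\item Let $\mu_n\to\mu$ in $L^1(X)$ with $\mu_-\le\mu_n\le\mu_+$, and let $\rho_0^n\in\Gamma(\mu_n,\nu_n)$ converge weak* to $\rho_0$. Then the corresponding solutions satisfy $\rho_t^n\to\rho_t$ weak*, locally uniformly in $t$.
\item There is $C=C(X,\mu_\pm)$ such that every solution satisfies
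\[
\entr(\rho_t)\le C\log\Big(2+\frac{L^2}{\kappa^2}+\frac1{\kappa t}\Big)\qquad\text{for all }t>0.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Uniqueness.} Let $\rho$ be a weak solution and let $(\zeta_i)$ be the partition of unity that defines $\lump_n$. Then $s_i=u_{\zeta_i}$ is an $N$-phase solution with drifts
\[
b_i(t,x)=\frac1{s_i}\int_Y\zeta_i\,\nabla_XV\,\rho_t(\mathrm dy\mid x),
\]
where we set $b_i=\nabla V(\cdot,y_i)$ on $\{s_i=0\}$. By uniform continuity, $\max_i\sup|b_i-\nabla V(\cdot,y_i)|\to0$ as $n\to\infty$. For two solutions, Lemma \ref{lem:compare} and data processing thus give
\[
\tri(\lump_n\rho_t,\lump_n\rho_t')\le e^{L^2t/(2\kappa)}\tri(\rho_0,\rho_0')+o(1).
\]
Lower semicontinuity yields the estimate in (i), and with it uniqueness.

\emph{Compactness.} Let $\rho^n$ be weak solutions with data as in (ii), and normalize their pressures to have mean zero. Taking $\zeta=1$ gives $\|\nabla p^n(t)\|_{L^2(\mu_n)}\le L$. So $u_\zeta^n$ is bounded by $\|\zeta\|_\infty$ and solves a linear heat equation whose source is the divergence of a field bounded in $L^\infty_tL^2_x$. The energy estimate bounds $u_\zeta^n$ in $L^2(0,T;H^1)$. By \eqref{eq:weak}, the functions $t\mapsto\int\eta\zeta\dd\rho_t^n$ are then equicontinuous for $\eta\in C^1(X)$.

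Along a subsequence, $\rho_t^n\to\rho_t\in\adm$ locally uniformly in $t$, and $p^n\rightharpoonup p$ in $L^2(0,T;H^1)$ for every $T$. For each $t$ we have $u_\zeta^n(t)\rightharpoonup u_\zeta(t)$ in $L^2(X)$, hence strongly in $(H^1)^*$. The inequality $\|f\|_{L^2}^2\le\|f\|_{H^1}\|f\|_{(H^1)^*}$ shows that $u_\zeta^n\to u_\zeta$ strongly in $L^2((0,T)\times X)$. For $\eta\in C^1(X)$ every term of \eqref{eq:weak} now passes to the limit, including the one that contains $\mu_nu_\zeta^n\nabla p^n$. By density, $\rho$ is a weak solution.

\emph{Existence.} Lemma \ref{lem:exist} provides a solution with datum $\lump_n\rho_0$. Compactness gives one with datum $\rho_0$. Compactness and uniqueness together give (ii).

\emph{Entropy bound.} By (ii) and lower semicontinuity we may assume that $\nu$ is finitely supported. Put $I=\int|\nabla_X\log u|^2\dd\rho_t$, and fix $q>2$ with $H^1(X)\subset L^q(X)$. If $\int f^2\dd\mu=1$, Jensen's inequality gives $\int f^2\log f^2\dd\mu\le a\log\|f\|_{L^q(\mu)}^2$, where $a=q/(q-2)$. Apply this to $f=\sqrt{u(t,\cdot,y)}$ and average over $y$ to get $\entr(\rho_t)\le a\log(C(1+I))$.

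By \eqref{eq:dH}, $\frac{\dd}{\dd t}\entr\le-\frac\kappa2I+\frac{L^2}{2\kappa}$. Hence $z=e^{-\entr/a}$ satisfies
\[
2a\,z'\ge\frac\kappa C-\Big(\kappa+\frac{L^2}\kappa\Big)z,\qquad z(0)\ge0 .
\]
Integrating, and using $(1-e^{-\tau})^{-1}\le1+1/\tau$, we find $1/z(t)\le C(1+L^2/\kappa^2+2a/(\kappa t))$.
\end{proof}

\section{A projected logarithmic Sobolev inequality}
\label{sec:lsi}

In this section the measures live on $\R^d$ and may have unbounded support. A finite measure is \emph{$\alpha$-log-concave} if it has a density $e^{-U}$, where $U-\frac\alpha2|x|^2$ is convex with values in $\R\cup\{+\infty\}$. We say that $\mu$ is \emph{$(\alpha,\beta)$-log-concave} if $e^{-\beta}\mu_0\le\mu\le\mu_0$ for some $\alpha$-log-concave $\mu_0$. Let $\Omega$ be the interior of the support of $\mu$.

A coupling $\rho=u\,\mu\otimes\nu$ has \emph{finite Fisher information} if $u(\cdot,y)\in W^{1,1}_{loc}(\Omega)$ for $\nu$-a.e.\ $y$ and $\nabla_X\log u:=\nabla_Xu/u$ belongs to $L^2(\rho)$. In that case we set
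\[
\fish(\rho)=\min_{w\in L^2(\mu;\R^d)}\int\big|\nabla_X(\kappa\log u+V)-w(x)\big|^2\dd\rho .
\]

\begin{theorem}
\label{thm:lsi}
Let $V$ be the quadratic cost and $\kappa>0$. Let $\mu$ be an $(\alpha,\beta)$-log-concave probability measure with $\alpha>0$, and let $\nu$ be any probability measure with finite second moment. Then every $\rho\in\adm$ of finite Fisher information satisfies
\begin{equation}
\label{eq:lsi}
\nrg(\rho)-\inf_\adm\nrg\le\frac{e^\beta}{2\alpha\kappa}\,\fish(\rho).
\end{equation}
\end{theorem}

The proof has three steps, each of which adapts a known device. Lemma \ref{lem:bochner} is an infinitesimal inequality, proved by the Bochner method that underlies the Brascamp--Lieb inequality. That method has been applied to partitions by Milman and Xu \cite{MX}, and to non-gradient fields from unregularized transport by Han and Zhu \cite{HZ}. Lemma \ref{lem:circle} integrates the inequality by a Gaussian interpolation. A related concavity, for cells of prescribed volume on the sphere, appears in recent work on multi-bubble isoperimetry \cite{Bubble}. Lemma \ref{lem:localize} uses Eldan's stochastic localization \cite{Eldan}, in the manner of Chen and Eldan \cite{CE}.

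\begin{lemma}
\label{lem:bochner}
Let $\sigma$ be an $\alpha$-log-concave probability measure on $\R^d$ with $\alpha>0$, and let $\pi=\pi^{y,h}$. Then for every $g\in(\R^d)^N$,
\begin{equation}
\label{eq:poincare}
\min_{k\in\R^N}\int\Var_\pi(x\cdot g+k)\dd\sigma\le\frac1\alpha\int\Var_\pi(g)\dd\sigma .
\end{equation}
\end{lemma}
\begin{proof}
The convolution of $\sigma$ with $\mathcal N(0,\eps I)$ has a smooth positive density and is $\alpha/(1+\alpha\eps)$-log-concave \cite{BL}. Both sides of \eqref{eq:poincare} converge when we restrict this convolution to the ball of radius $1/\eps$ and let $\eps\to0$. For the left side, note that the quadratic part in $k$ is nondegenerate modulo constants. So we may assume that $\sigma=e^{-U}\dd x$ on a closed centered ball $B$, with $U$ smooth on $B$ and $\nabla^2U\ge\alpha I$.

Take the optimal $k$, and put $\varphi_i=x\cdot g_i+k_i$ and $\theta_i=\varphi_i-\la\varphi\ra_\pi$. Then $\la\theta\ra_\pi=0$. Optimality of $k$ means that $\int\pi_i\theta_i\dd\sigma=0$ for each $i$. We look for functions $\chi_i$ such that the fields $\xi_i=\nabla\chi_i-\la\nabla\chi\ra_\pi$ satisfy
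\begin{equation}
\label{eq:neumann}
\int\sum_i\pi_i\,\xi_i\cdot\nabla\eta_i\dd\sigma=\int\sum_i\pi_i\theta_i\eta_i\dd\sigma\qquad\text{for all }\eta\in H^1(B;\R^N).
\end{equation}
Both sides vanish when all the $\eta_i$ coincide, so we may impose $\chi_N=\eta_N=0$. The matrix $(\pi_i\delta_{ij}-\pi_i\pi_j)_{i,j<N}$ is smooth and uniformly positive definite on $B$, and the right side of \eqref{eq:neumann} vanishes on constant vectors. Thus \eqref{eq:neumann} is a solvable, strongly elliptic Neumann problem, and its solution is smooth up to the boundary.

Write $e^{-U_i}=\pi_ie^{-U}$ and $\tilde y_i=y_i-\la y\ra_\pi$. Then
\[
\nabla\pi_i=\pi_i\tilde y_i,\qquad\nabla^2U_i=\nabla^2U+\sum_j\pi_j\,\tilde y_j\otimes\tilde y_j .
\]
Equation \eqref{eq:neumann} says that $\nabla\cdot(e^{-U_i}\xi_i)=-e^{-U_i}\theta_i$ in $B$ and $\xi_i\cdot x=0$ on $\partial B$. Differentiation gives the identity
\[
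e^{U_i}\nabla\cdot\big(e^{-U_i}D\xi_i\,\xi_i\big)=\tr\big((D\xi_i)^2\big)+\xi_i\cdot\nabla^2U_i\,\xi_i-\xi_i\cdot\nabla\theta_i .
\]
On $\partial B$, differentiating $\xi_i\cdot x=0$ along $\xi_i$ gives $(D\xi_i\,\xi_i)\cdot x=-|\xi_i|^2\le0$. We integrate the identity against $e^{-U_i}$, use \eqref{eq:neumann} with $\eta=\theta$, and sum over $i$:
\begin{equation}
\label{eq:bochner}
\int\la\theta^2\ra_\pi\dd\sigma\ge\alpha\int\la|\xi|^2\ra_\pi\dd\sigma+\int\Big[\sum_i\pi_i\tr\big((D\xi_i)^2\big)+\sum_{i,j}\pi_i\pi_j(\xi_i\cdot\tilde y_j)^2\Big]\dd\sigma .
\end{equation}

The fields $\xi_i$ are not gradients, so the traces can be negative. However, they all have the same curl. With $A=\la D\xi\ra_\pi$, the matrices $D\xi_i-A=\nabla^2\chi_i-\la\nabla^2\chi\ra_\pi$ are symmetric and have mean zero. Therefore $\sum_i\pi_i\tr((D\xi_i)^2)\ge\tr(A^2)$. Differentiating $\sum_i\pi_i\xi_i=0$ gives $A=-\sum_i\pi_i\,\xi_i\otimes\tilde y_i$. So the bracket in \eqref{eq:bochner} is at least
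\[
\sum_{i,j}\pi_i\pi_j\big[(\xi_i\cdot\tilde y_j)(\xi_j\cdot\tilde y_i)+(\xi_i\cdot\tilde y_j)^2\big]=\frac12\sum_{i,j}\pi_i\pi_j(\xi_i\cdot\tilde y_j+\xi_j\cdot\tilde y_i)^2\ge0 .
\]
Finally, \eqref{eq:neumann} with $\eta=\varphi$ gives
\[
\int\la\theta^2\ra_\pi\dd\sigma=\int\sum_i\pi_i\,\xi_i\cdot(g_i-\la g\ra_\pi)\dd\sigma\le\Big(\frac1\alpha\int\la\theta^2\ra_\pi\dd\sigma\Big)^{1/2}\Big(\int\Var_\pi(g)\dd\sigma\Big)^{1/2},
\]
which is \eqref{eq:poincare}.
\end{proof}

Lemma \ref{lem:bochner} bounds the Hessian of $\Psi$ by a quantity that depends on the base point. It cannot simply be integrated along a segment. We add $d$ Gaussian variables and follow a half circle instead.

\begin{lemma}
\label{lem:circle}
Let $\sigma$ be an $\alpha$-log-concave probability measure with $\alpha>0$, and let $\Psi$ and $\pi$ be as in Lemma \ref{lem:dual}. Then for all $g\in(\R^d)^N$,
\begin{equation}
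\label{eq:taylor}
\Psi(y+g)\le\Psi(y)+\int\la x\cdot g\ra_\pi\dd\sigma+\frac1{2\alpha}\int\Var_\pi(g)\dd\sigma .
\end{equation}
Consequently, whenever $\int s_i\dd\sigma=m_i$ for all $i$,
\begin{equation}
\label{eq:transport}
\int\sum_i(s_i-\pi_i)\,x\cdot g_i\dd\sigma\le\frac1\alpha\gap_\sigma(s)+\frac12\int\Var_\pi(g)\dd\sigma .
\end{equation}
\end{lemma}
\begin{proof}
The measure $\hat\sigma=\sigma\otimes\mathcal N(0,\alpha^{-1}I)$ on $\R^{2d}\ni(x,z)$ is $\alpha$-log-concave. Let $\hat\Psi$ be the function of Lemma \ref{lem:dual} for $\hat\sigma$ and the same masses $m$. For $\tau\in[0,1]$ set
\[
\ell(\tau)=\sqrt{\tau(1-\tau)},\qquad F(\tau)=\hat\Psi\big((y_i+\tau g_i,\ \ell(\tau)g_i)_i\big).
\]
Then $F$ is continuous on $[0,1]$ and smooth in $(0,1)$, with $F(0)=\Psi(y)$ and $F(1)=\Psi(y+g)$. Let $\hat\pi$ be the optimal saturations at $\tau$, and put $q(\tau)=\int\Var_{\hat\pi}(g)\dd\hat\sigma$. Since $\nabla_z\hat\pi_i=\ell\,\hat\pi_i(g_i-\la g\ra_{\hat\pi})$, Gaussian integration by parts gives
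\[
\int\la z\cdot g\ra_{\hat\pi}\dd\hat\sigma=\frac{\ell}{\alpha}\,q .
\]
By Lemma \ref{lem:dual}, and by Lemma \ref{lem:bochner} in dimension $2d$ for the direction $(g_i,\ell'g_i)_i$,
\[
F'=\int\la x\cdot g\ra_{\hat\pi}\dd\hat\sigma+\frac{\ell\ell'}\alpha q,\qquad
F''\le\frac{1+(\ell')^2}\alpha q+\frac{\ell\ell''}\alpha q=0 .
\]
The last equality holds because $(\ell')^2+\ell\ell''=(\ell^2/2)''=-1$. So $F$ is concave, and $F(1)\le F(0)+F'(0+)$. As $\tau\downarrow0$ we have $\ell\ell'\to\frac12$ and $\hat\pi\to\pi$. This proves \eqref{eq:taylor}.

Next, the right side of \eqref{eq:DPsi} is nonnegative at the point $y+\alpha g$. This means that
\[
\alpha\int\sum_is_i\,x\cdot g_i\dd\sigma\le\gap_\sigma(s)+\Psi(y+\alpha g)-\Psi(y).
\]
Inserting \eqref{eq:taylor} for $\alpha g$ gives \eqref{eq:transport}.
\end{proof}

\begin{lemma}
\label{lem:localize}
Let $\sigma$ be a compactly supported $\alpha$-log-concave probability measure with $\alpha>0$. Let $f_1,\dots,f_N\in C^1(\R^d)$ have bounded gradients, and define $s:\R^d\to\splx$ by $s_i(x)\propto e^{x\cdot y_i+f_i(x)}$. Then
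\[
\gap_\sigma(s)\le\frac1{2\alpha}\int\Var_s(\nabla f)\dd\sigma .
\]
\end{lemma}
\begin{proof}
For $t\ge0$ and $z\in\R^d$ write $e^{z\cdot x-t|x|^2/2}\sigma=Z(t,z)\,\sigma_{t,z}$, where $\sigma_{t,z}$ is a probability measure. It is $(\alpha+t)$-log-concave. Define
\[
K(t,z,h)=\int\KL(s\mid\pi^{y,h})\,e^{z\cdot x-t|x|^2/2}\dd\sigma,\qquad
G(t,z)=\min_hK(t,z,h)=Z\,\gap_{\sigma_{t,z}}(s).
\]
As in Lemma \ref{lem:dual}, the function $G$ is smooth. Let $\pi$ correspond to the optimal $h$. For fixed $h$ we have $\partial_tK+\frac12\Delta_zK=0$, and at the optimal $h$,
\[
\partial_{h_i}\nabla_zK=Z\int x\,(\pi_i-s_i)\dd\sigma_{t,z},\qquad
\nabla_h^2K[k,k]=Z\int\Var_\pi(k)\dd\sigma_{t,z}.
\]
The second derivative of a minimum in $z_j$ is obtained by minimizing the full second variation of $K$ over the increment of $h$. Summing over $j=1,\dots,d$, we get
\[
\partial_tG+\tfrac12\Delta_zG=Z\min_{g\in(\R^d)^N}\int\Big[\frac12\Var_\pi(g)-\sum_i(s_i-\pi_i)\,x\cdot g_i\Big]\dd\sigma_{t,z}\ge-\frac G{\alpha+t}.
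\]
The inequality is \eqref{eq:transport} for $\sigma_{t,z}$, with masses $m_i=\int s_i\dd\sigma_{t,z}$.

Thus $(\partial_t+\frac12\Delta_z)[(\alpha+t)G]\ge0$. Also $0\le G\le K(t,z,0)\le Ce^{C|z|}$. For a standard Brownian motion $B_t$, It\^o's formula therefore gives
\begin{equation}
\label{eq:submart}
\alpha\,\gap_\sigma(s)=\alpha\,G(0,0)\le(\alpha+t)\,\E\,G(t,B_t).
\end{equation}

To bound the right side, use the competitor $h_i=f_i(z/t)$. Multiplying the density of $B_t$ by $e^{z\cdot x-t|x|^2/2}$ gives the density of $tx+\sqrt t\,\gamma$, where $\gamma$ is a standard Gaussian vector. Since $\pi_i^{y,h}(x)\propto s_i(x)e^{h_i-f_i(x)}$, we obtain
\[
\E\,G(t,B_t)\le\E\int\Big[\log\la e^{\delta}\ra_{s(x)}-\la\delta\ra_{s(x)}\Big]\dd\sigma(x),\qquad\delta_i=f_i(x+\gamma/\sqrt t)-f_i(x).
\]
The bracket is at most $\frac12\max_i\delta_i^2\le C|\gamma|^2/t$. After multiplication by $t$ it converges to $\frac12\Var_s(\gamma\cdot\nabla f)$, whose expectation is $\frac12\Var_s(\nabla f)$. Let $t\to\infty$ in \eqref{eq:submart} and use dominated convergence.
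\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lsi}]
Take $V=-x\cdot y$. Replacing $y$ by $y/\kappa$ divides $\nrg$ by $\kappa$ and $\fish$ by $\kappa^2$, so we may assume $\kappa=1$.

\emph{Finitely supported $\nu$.} Let $s$ be the saturations of $\rho$. Then $\nrg(\rho)-\inf\nrg=\gap_\mu(s)$ by Lemma \ref{lem:dual}. Also $\fish(\rho)=\fish_\mu(s)$, where
\[
\fish_\sigma(s)=\int\Var_s(\nabla\log s-y)\dd\sigma=\int\Big[\sum_i\frac{|\nabla s_i|^2}{s_i}-2\sum_iy_i\cdot\nabla s_i+\Var_s(y)\Big]\dd\sigma .
\]
Like $\gap_\sigma$, this is monotone and $1$-homogeneous in $\sigma$. It suffices to prove $2\alpha\gap_{\mu_0}(s)\le\fish_{\mu_0}(s)$. Indeed, as in the argument of Holley and Stroock \cite{HS}, we then have
\[
2\alpha\gap_\mu(s)\le2\alpha\gap_{\mu_0}(s)\le\fish_{\mu_0}(s)\le e^\beta\fish_\mu(s).
\]

By Lemma \ref{lem:dual}(iii), we may replace $\mu_0$ by its normalized restriction $\sigma$ to a large compact convex subset of $\Omega$. Next, replace $s_i$ by $(1-\eps)s_i+\eps/N$. As $\eps\to0$, the functional $\fish_\sigma$ converges by dominated convergence, and $\gap_\sigma$ converges by Lemma \ref{lem:dual}(iii). So we may assume that $s_i$ is bounded below, and then $f_i=\log s_i-x\cdot y_i$ lies in $H^1_{loc}(\Omega)$. Approximate $f_i$ by smooth compactly supported functions, in $H^1$ and a.e.\ near the support of $\sigma$. Lemma \ref{lem:localize} applies to the approximations, and both of its sides converge.

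\emph{General $\nu$.} Choose Borel maps $\phi_n$ of finite range with $\eps_n=\|\phi_n-\id\|_{L^2(\nu)}\to0$. Let $\rho_n\in\Gamma(\mu,\nu_n)$ be the image of $\rho$ under $(x,y)\mapsto(x,\phi_n(y))$. The logarithmic gradient of its density is the conditional expectation of $\nabla_X\log u$ given $(x,\phi_n(y))$. By Jensen's inequality, $\rho_n$ has finite Fisher information and $\fish(\rho_n)^{1/2}\le\fish(\rho)^{1/2}+\eps_n$.

Lower semicontinuity of the entropy gives $\nrg(\rho)\le\liminf\nrg(\rho_n)$. Applying the same map to any competitor, and using data processing, gives $\limsup_n\inf_{\Gamma(\mu,\nu_n)}\nrg\le\inf_\adm\nrg$. Hence \eqref{eq:lsi} passes to the limit.
\end{proof}

\begin{remark}
\label{rem:CLP}
Consider the projected Langevin dynamics $(P_t)$ for the quadratic cost, under the hypotheses of \cite[Theorem 1.1]{CLP}, with regularization $\kappa$. The projected Fisher information of that paper is $\bar I=\kappa^{-2}(\fish+\fish')$, where $\fish'$ is $\fish$ with the roles of $x$ and $y$ exchanged. It is shown there that an inequality $\entr(\cdot\mid\rho_*)\le\frac\kappa r\bar I$ on $\adm$ implies $\entr(P_t\mid\rho_*)\le e^{-rt}\entr(P_0\mid\rho_*)$. If $\mu$ is $\alpha_1$-log-concave and $\nu$ is $\alpha_2$-log-concave, adding two instances of \eqref{eq:lsi} gives this inequality with
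\[
r=2\kappa(\alpha_1+\alpha_2)\qquad\text{for every }\kappa>0 .
\]
This answers \cite[Open Problem 2]{CLP}. One log-concave marginal is already enough for a positive rate.
\end{remark}

\section{Asymptotic behavior of weak solutions}
\label{sec:rates}

We return to the hypotheses of Section \ref{sec:hyp}. The following bounds on the rate in \eqref{eq:rate} do not depend on $\nu$.

\begin{theorem}
\label{thm:rates}
\hfill
\begin{enumerate}
\item There are $c,C>0$, depending only on $X$ and $\mu_\pm$, such that $\lambda_*\ge c\kappa e^{-CL/\kappa}$.
\item Let $V$ be the quadratic cost, and let $X$ be convex and contained in a ball of radius $R$. If $\mu$ is $(\alpha,\beta)$-log-concave with $\alpha\ge0$, then
\[
\lambda_*\ge\kappa\,e^{-\beta}\max\Big\{2\alpha,\ \frac4{eR^2}\Big\}.
\]
Every admissible $\mu$ qualifies, with $\alpha=0$ and $e^\beta=\mu_+/\mu_-$.
\end{enumerate}
\end{theorem}
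\begin{proof}
It is enough to treat finitely supported $\nu$. Indeed, the solutions starting from $\lump_n\rho_0$ converge to $\rho_t$ by Theorem \ref{thm:wellposed}, and \eqref{eq:rate} passes to the limit by Lemma \ref{lem:lump} and lower semicontinuity. By \eqref{eq:dE}, we have to show that for a.e.\ $t$
\begin{equation}
\label{eq:PL}
\lambda\big(\nrg(\rho_t)-\nrg_*\big)\le\int|v|^2\dd\rho_t,
\end{equation}
where $\lambda$ is the asserted rate.

(i) Fix $t$. Choose $\psi$ so that $\tilde\rho=e^{(p(x)+\psi(y)-V)/\kappa}\mu\otimes\nu$ has second marginal $\nu$. On $\adm$, the functionals $\nrg$ and $\kappa\entr(\cdot\mid\tilde\rho)$ differ by a constant. Since $\entr(\rho_*\mid\tilde\rho)\ge0$, it follows that $\nrg(\rho_t)-\nrg_*\le\kappa\entr(\rho_t\mid\tilde\rho)$.

Lemma \ref{lem:osc} in the appendix applies both to $p$ and to $V(\cdot,y)$, and gives $\osc(p-V(\cdot,y))\le CL$. The normalized Lebesgue measure on $X$ satisfies a logarithmic Sobolev inequality, as a consequence of the Sobolev--Poincar\'e inequality \cite[Chapter 6]{BGL}. By \cite{HS}, every fiber of $\tilde\rho$ then satisfies one with constant $Ce^{CL/\kappa}$. Integrating over $y$ gives
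\[
\entr(\rho_t\mid\tilde\rho)\le Ce^{CL/\kappa}\kappa^{-2}\int|v|^2\dd\rho_t,
\]
and \eqref{eq:PL} follows.

(ii) The choice $w=\nabla p$ shows that $\fish(\rho_t)\le\int|v|^2\dd\rho_t$. So Theorem \ref{thm:lsi} gives \eqref{eq:PL} with $\lambda=2\alpha\kappa e^{-\beta}$. Now let $x_0$ be the center of the ball. Multiplying $\mu_0$ by $e^{1-|x-x_0|^2/R^2}\in[1,e]$ shows that $\mu$ is also $(2/R^2,\beta+1)$-log-concave. This gives the second bound.
\end{proof}

\begin{corollary}
Let $V$ be the quadratic cost and let $X$ be convex. There are $c,C>0$, depending only on $X$, $Y$ and $\mu_\pm$, such that for all $\kappa\le1$, all $t\ge1$ and every initial coupling,
\[
\nrg(\rho_t)-\nrg_*\le Ce^{-c\kappa t},\qquad
\int V\dd\rho_t-\min_{\rho\in\adm}\int V\dd\rho\le Ce^{-c\kappa t}+C\kappa\log\frac2\kappa .
\]
For large $t$ and $\kappa=(ct)^{-1}\log t$, the last bound is $O(t^{-1}\log^2t)$.
\end{corollary}
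\begin{proof}
By Theorem \ref{thm:wellposed}(iii), $\nrg(\rho_1)-\nrg_*\le C$ uniformly in $\kappa\le1$. Theorem \ref{thm:rates}(ii), applied from time $1$, gives the first bound.

For the second we use the block approximation of \cite{CDPS}. Split $X$ into at most $C\kappa^{-d}$ pieces of diameter at most $\kappa$. Take an unregularized optimal plan and resample $x$ according to $\mu$ within its piece. The cost grows by at most $C\kappa$, and the new plan has $\entr\le\log(C\kappa^{-d})$. Hence $\nrg_*\le\min\int V\dd\rho+C\kappa\log(2/\kappa)$. Since $\int V\dd\rho_t\le\nrg(\rho_t)$, the claim follows.
\end{proof}

\section{Optimality of the rates}
\label{sec:optimal}

To bound $\lambda_*$ from above, we start the flow at the equilibrium of another cost. Write $\nrg_W$ for the energy with a cost $W$ as in Section \ref{sec:hyp}.

\begin{lemma}
\label{lem:test}
If $\rho_0$ minimizes $\nrg_W$ on $\adm$ and $\rho_0\ne\rho_*$, then
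\[
\lambda_*\big(\nrg(\rho_0)-\nrg_*\big)\le\int|\nabla_X(W-V)|^2\dd\rho_0 .
\]
\end{lemma}
\begin{proof}
Put $F=\nabla_X(W-V)$, and note that $2\nrg_W-\nrg=\nrg_{2W-V}$. For finitely supported $\nu$ and any solution, \eqref{eq:dE} gives
\[
\frac{\dd}{\dd t}\nrg_{2W-V}(\rho_t)=-\int\big(|v|^2+2F\cdot v\big)\dd\rho_t\le\int|F|^2\dd\rho_t .
\]
The integrated inequality extends to all $\nu$, as in the proof of Theorem \ref{thm:rates}. Since $\nrg_W(\rho_t)\ge\nrg_W(\rho_0)$, it implies
\[
\nrg(\rho_0)-\nrg(\rho_t)\le\int_0^t\!\!\int|F|^2\dd\rho_\tau\dd\tau .
\]
By \eqref{eq:rate}, the left side is at least $(1-e^{-\lambda_*t})(\nrg(\rho_0)-\nrg_*)$. Divide by $t$ and let $t\downarrow0$.
\end{proof}

\begin{theorem}
\label{thm:optimal}
Let $V$ be the quadratic cost.
\begin{enumerate}
\item If $\nu$ is not a Dirac mass, then $\lambda_*\le C\kappa$ for $\kappa\le1$, with $C$ independent of $\kappa$.
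\item Fix $\kappa,\alpha>0$ and such a $\nu$. Let $\mu$ be $\mathcal N(0,\alpha^{-1}I)$ conditioned on the centered ball of radius $R$. Then $\lambda_*\to2\alpha\kappa$ as $R\to\infty$.
\item If $\mu$ is uniform on a convex $X$, the infimum of $\lambda_*$ over finitely supported $\nu$ on $\R^d$ satisfies
\[
\frac8e\,\frac\kappa{(\diam X)^2}\le\inf_\nu\lambda_*\le24\,\frac\kappa{(\diam X)^2}.
\]
\item If $X$ is not convex, then for every $\mu$ there is a measure $\nu$ with at most $2d$ atoms, independent of $\kappa$, such that $\lambda_*\le Ce^{-1/(2\kappa)}$ for all small $\kappa$.
\end{enumerate}
\end{theorem}

A dichotomy like the one between Theorem \ref{thm:rates}(ii) and part (iv), also with $2d$ atoms, was proved by Han and Zhu \cite{HZ} for the Lipschitz stability of Brenier potentials.

\begin{proof}
Throughout, $V=-x\cdot y$.

(i) Let $\rho_0$ be the minimizer for the opposite cost $x\cdot y$. Its density is $\exp(-(x\cdot y+\Phi(x)+\psi(y))/\kappa)$, where $\Phi=\kappa\log\int e^{-(x\cdot y+\psi)/\kappa}\dd\nu$ is smooth and convex. Under $\rho_0$, the conditional mean of $y$ given $x$ is $-\nabla\Phi$, and its conditional covariance is $\kappa\nabla^2\Phi$. The plan $\rho_0$ also minimizes $\nrg_W$ for $W=x\cdot y+2\Phi(x)$, and
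\begin{equation}
\label{eq:numerator}
\int|\nabla_X(W-V)|^2\dd\rho_0=4\int|y+\nabla\Phi|^2\dd\rho_0=4\kappa\int_X\Delta\Phi\dd\mu .
\end{equation}
Since $\Delta\Phi\ge0$ and $|\nabla\Phi|\le\max_Y|y|$, the divergence theorem bounds this by $C\kappa$.

Comparing $\rho_0$ with $\mu\otimes\nu$ for the cost $x\cdot y$ gives $\int x\cdot y\dd\rho_0\le\int x\cdot y\dd(\mu\otimes\nu)$. Hence $\nrg(\rho_0)\ge\nrg(\mu\otimes\nu)$. Choose functions $\eta(x)$ and $\zeta(y)$ of mean zero, bounded by $1$, with $A=\int x\eta\dd\mu\cdot\int y\zeta\dd\nu>0$. This is possible because $\nu$ is not a Dirac mass. For $0<\eps\le1$, the competitor $u=1+\eps\eta\zeta$ has entropy at most $\eps^2$, so
\begin{equation}
\label{eq:denominator}
\nrg(\rho_0)-\nrg_*\ge\eps A-\kappa\eps^2 .
\end{equation}
For small fixed $\eps$ this is bounded below uniformly in $\kappa\le1$. Lemma \ref{lem:test} gives (i).

(ii) Now $\mu$ is even, so the plan $\rho_0$ from (i) is the image of $\rho_*$ under $x\mapsto-x$. Hence
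\[
\nrg(\rho_0)-\nrg_*=-2\int x\cdot y\dd\rho_0=2\int_Xx\cdot\nabla\Phi\dd\mu .
\]
An integration by parts in \eqref{eq:numerator} gives $4\kappa\alpha\int x\cdot\nabla\Phi\dd\mu$, plus a boundary term that tends to zero as $R\to\infty$. The bound \eqref{eq:denominator} is uniform in $R\ge1$ if we take $\eta(x)=\operatorname{sign}(x\cdot\int y\zeta\dd\nu)$. So $\limsup\lambda_*\le2\alpha\kappa$. Theorem \ref{thm:rates} gives $\lambda_*\ge2\alpha\kappa$.

(iii) The lower bound is Theorem \ref{thm:rates}(ii), with $R\le\diam X/\sqrt2$ by Jung's theorem. For the upper bound, choose a thin box $P=\bigcap_j\{x\cdot n_j\le a_j\}\subset X$ whose long side has direction $n$ and length $\ell$ close to $\diam X$. For $M>0$ put
\[
\pi_0=\Big(1+\sum_je^{M(x\cdot n_j-a_j)/\kappa}\Big)^{-1},\qquad\pi_j=\pi_0\,e^{M(x\cdot n_j-a_j)/\kappa}.
\]
Let $\rho_0$ have saturation $\pi_j$ at the point $Mn_j$, and saturation $\pi_0/2$ at each of the two points $\pm\eps n$. Let $\nu$ be its second marginal. By its form, $\rho_0$ minimizes $\nrg_W$, where $W=0$ at $y=\pm\eps n$ and $W=V$ at the other atoms. We have $\int|\nabla_X(W-V)|^2\dd\rho_0=\eps^2\int\pi_0\dd\mu$.

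Let $f=x\cdot n-a$, with $a$ chosen so that $\int f\pi_0\dd\mu=0$. Replacing the two saturations $\pi_0/2$ by $\pi_0(1\pm\eps f/\kappa)/2$ lowers $\nrg$ by $\frac{\eps^2}{2\kappa}\int f^2\pi_0\dd\mu+O(\eps^4)$. Lemma \ref{lem:test} and $\eps\to0$ give
\[
\inf_\nu\lambda_*\le2\kappa\,\frac{\int\pi_0\dd\mu}{\int f^2\pi_0\dd\mu}.
\]
As $M\to\infty$, $\pi_0$ tends a.e.\ to the indicator function of $P$, and the right side tends to $24\kappa/\ell^2$.

(iv) There are interior points $a,b$ of $X$ such that the segment $[a,b]$ leaves $X$. After a rigid motion, we may assume that $X$ is disjoint from a cube $[-r,r]^d$, and that $a$ and $b$ lie on the negative and the positive $x_1$-axis, respectively. Let $K=1+\max_X|x_1|$ and $M=(K+r+1)/r$. Let $\chi(\tau)=\Theta(\tau+r)_+^2$, with $\Theta$ so large that $\chi(\tau)\ge2\tau+1$ for $\tau\ge r$. Consider the $2d$ functions and points
\[
c_\pm=K\pm x_1-\chi(\pm x_1),\quad y_\pm=\pm e_1,\qquad
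c_{j,\pm}=\pm Mx_j,\quad y_{j,\pm}=\pm Me_j\quad(2\le j\le d),
\]
and put $c=\max_ic_i$. We claim that
\begin{equation}
\label{eq:dominated}
c_\pm\le c-1\qquad\text{on }X\cap\{\pm x_1\ge-r\}.
\end{equation}
If $|x_1|\le r$, then $|x_j|>r$ for some $j\ge2$, so $c\ge K+r+1$. If $\pm x_1\ge r$, then $c_\pm\le c_\mp-1$. This proves the claim.

In particular, $c_+$ and $c_-$ are never both maximal. Any other two of the functions agree only on a null set. So the cells $X_i=\{x\in X:c_i=c\}$ partition $X$ up to null sets. We discard the indices whose cell is null, which by continuity does not change $c$ on $X$. The cell $X_+$ contains a neighborhood of $a$, and $X_-$ contains a neighborhood of $b$. Set $m_i=\mu(X_i)$, $\nu=\sum_im_i\delta_{y_i}$ and $W(x,y_i)=-c_i(x)$.

As in Lemma \ref{lem:dual}, the minimizer $\rho_0$ of $\nrg_W$ has saturations $s_i\propto e^{(c_i+h_i^\kappa)/\kappa}$, where $h^\kappa$ minimizes $\int\kappa\log\sum_ie^{(c_i+h_i)/\kappa}\dd\mu-h\cdot m$. As $\kappa\to0$, these functions of $h$ converge uniformly to
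\[
G(h)=\int_X\max_k(c_k+h_k)\dd\mu-h\cdot m=G(0)+\sum_i\int_{X_i}\big[\max_k(c_k+h_k)-c-h_i\big]\dd\mu,
\]
which is coercive modulo constants. The integrands on the right are nonnegative. If $G(h)=G(0)$, the continuous function $\max_k(c_k+h_k)-c$ equals $h_i$ a.e.\ on each $X_i$. It then takes finitely many values on the connected set $X$, so $h$ is constant. After normalization we therefore have $h^\kappa\to0$.

The field $\nabla_X(W-V)$ is bounded, and it vanishes unless $y=y_\pm$ and $\pm x_1>-r$. By \eqref{eq:dominated}, $s_\pm\le e^{-1/(2\kappa)}$ there once $\kappa$ is small. Hence
\[
\int|\nabla_X(W-V)|^2\dd\rho_0\le Ce^{-1/(2\kappa)}.
\]
On the other hand, $\rho_0$ converges to $\sum_i\mu|_{X_i}\otimes\delta_{y_i}$ as $\kappa\to0$. This plan is not optimal for $V$: exchanging a little of the phase $e_1$ near $a$ with the phase $-e_1$ near $b$ lowers the cost. Since $0\le\entr\le\log(2d)$ on $\adm$, we get $\liminf_{\kappa\to0}(\nrg(\rho_0)-\nrg_*)>0$. Lemma \ref{lem:test} completes the proof.
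\end{proof}

\begin{remark}
For the Gaussian measure $\mu=\mathcal N(0,\alpha^{-1}I)$ on all of $\R^d$, the computation in (ii) has no boundary term, and \eqref{eq:numerator} equals $\fish(\rho_0)$. So the reflection of $\rho_*$ gives equality in \eqref{eq:lsi}, for every $\kappa$ and every compactly supported $\nu$.
\end{remark}

\appendix

\section{A bound on the pressure}
The following estimate is Stampacchia's. We include the proof because $\mu$ is only measurable and the boundary condition is of Neumann type.

\begin{lemma}
\label{lem:osc}
Let $|F|\le L$, and let $p\in H^1(X)$ satisfy $\int_X(\nabla p-F)\cdot\nabla\eta\dd\mu=0$ for all $\eta\in H^1(X)$. Then $\osc p\le CL$, with $C=C(X,\mu_\pm)$.
\end{lemma}
\begin{proof}
Let $k_0$ be a median of $p$ for the Lebesgue measure. For $k\ge k_0$ put $A_k=\{p>k\}$ and $\varphi(k)=\int_X(p-k)_+\dd x$. Testing with $(p-k)_+$ gives $\int_{A_k}|\nabla p|^2\dd\mu\le L^2\mu(A_k)$, and hence $\int_{A_k}|\nabla p|\dd x\le CL|A_k|$.

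The function $(p-k)_+$ vanishes on at least half of $X$. The Sobolev--Poincar\'e inequality in $W^{1,1}(X)$ and H\"older's inequality therefore give
\[
\varphi(k)\le CL|A_k|^{1+1/d}=CL\,(-\varphi'(k))^{1+1/d}\qquad\text{for a.e.\ }k\ge k_0 .
\]
Thus $\varphi(k_0)\le CL$, and $(\varphi^{1/(d+1)})'\le-cL^{-d/(d+1)}$ as long as $\varphi>0$. It follows that $p\le k_0+CL$. The same argument applies to $-p$.
\end{proof}

\end{document}
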